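\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bF}{\mathbf{F}}
\newcommand{\bOm}{\mathbf{\Omega}}
\newcommand{\bDe}{\mathbf{\Delta}}
\newcommand{\DF}{\mathbf{\Delta}_{\mathbf{F}}}
\newcommand{\POp}{\mathbf{POp}}
\newcommand{\LOp}{\mathbf{LOp}}
\newcommand{\DOp}{\mathbf{DOp}}
\newcommand{\dSets}{\mathbf{dSets}}
\newcommand{\dSpaces}{\mathbf{dSpaces}}
\newcommand{\Cat}{\mathbf{Cat}_\infty}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Map}{\mathrm{Map}}
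\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fin}[1]{\langle #1\rangle}

\title{A short proof that dendroidal sets and Lurie's preoperads are Quillen equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heuts, Hinich and Moerdijk showed that dendroidal sets and Lurie's preoperads are Quillen equivalent models for $\infty$-operads without constants. We give a short proof of their theorem. It applies equally to operads with constants, and it gives one explicit Quillen equivalence in place of a zig-zag. The main step describes, by a single relative Kan extension, the effect of adding a root to a forest. The proof needs no shuffles, no forest sets and no rectification theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Our aim is to give a short proof that two standard homotopy theories of $\infty$-operads agree. Each grows out of a way of encoding an ordinary coloured operad $P$. One can record the maps into $P$ from the free operads on trees. This leads to the dendroidal sets of Moerdijk and Weiss \cite{MW} and to the model category $\dSets$ of Cisinski and Moerdijk \cite{CM1}. One can also form the category $P^\otimes$ of lists of colours, which lies over the category $\bF$ of finite sets and partial maps. This leads to Lurie's $\infty$-operads and to his model category $\POp$ of preoperads \cite{HA}.

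The first comparison is due to Heuts, Hinich and Moerdijk \cite{HHM}. They connect the subcategories $\dSets_o$ and $\POp_o$, which model operads without constants, by a zig-zag of Quillen equivalences. Their proof constructs several intermediate model categories and uses long filtrations by anodyne maps. A second proof, which allows constants, has two stages. Barwick \cite{Bar} compares Lurie's $\infty$-operads with Segal presheaves on layered forests, and Chu, Haugseng and Heuts \cite{CHH} compare these with dendroidal Segal spaces. The first stage has recently been generalized by Blom, Loubaton and Ruit \cite{BLR}.

The most direct proof we know, and the closest to ours, is that of Hinich and Moerdijk \cite{HiM}. They write down a pair of inverse functors $\lambda$ and $\delta$ between the underlying $\infty$-categories. The functor $\delta$ sends a Lurie $\infty$-operad $\cO$ to the presheaf $T\mapsto\Map(T^\otimes,\cO)$ on trees. The difficulty is to compute these mapping spaces. One has to know that $T^\otimes$ is freely generated by the vertices of $T$ \emph{as an $\infty$-operad}. Hinich and Moerdijk pass to $\infty$-categories of algebras. They prove a reconstruction theorem, which detects equivalences of $\infty$-operads on their algebras, and they use the rectification theorem of Pavlov and Scholbach \cite{PS}.

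We show that this detour can be avoided. Let $r$ be the root of $T$ and let $T'$ be the forest above the root vertex. Consider the subcategory $\cC$ of $T^\otimes$ obtained from $T'^\otimes$ by adding the one-element list $(r)$ and the arrows from $T'^\otimes$ into it, but \emph{no arrows out of it} except the identity. On the one hand, $\cC$ is $T'^\otimes$ with one arrow freely attached. On the other hand, each list $x$ of edges of $T$ splits into its part in $T'$ and some copies of $(r)$, and an arrow from $x$ into $\cC$ factors uniquely through exactly one of these pieces. Right Kan extension from $\cC$ to $T^\otimes$ therefore just concatenates lists, which is what a map of $\infty$-operads has to do. So maps out of $T^\otimes$ are the same as maps out of $\cC$. This is the only combinatorial argument in the paper.

The result is summarized in the diagram
\[
\xymatrix@C=40pt{
\dSets \ar[r] & \dSpaces \ar[r]^-{Q} & \POp ,
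}
\]
in which both arrows are left Quillen equivalences. The first is the known inclusion of dendroidal sets into dendroidal spaces \cite{CM2}. The second is the bar construction on the functor $T\mapsto T^\otimes$, and its derived right adjoint is $\delta$. The composite restricts to a Quillen equivalence between $\dSets_o$ and $\POp_o$.

Section \ref{sec:models} fixes notation and states the results. Section \ref{sec:trees} carries out the argument just described. The device used there, a relative Kan extension over a mapping cylinder, comes from Lurie's proof of his theorem on approximations \cite[Theorem 2.3.3.23]{HA}, although we do not use that theorem. Section \ref{sec:dendrification} deduces that $\delta$ is an equivalence. It follows the plan of \cite[Section 3]{HiM} and uses the dendrification functor $\omega$ of \cite{HHM}; all proofs are included. Section \ref{sec:quillen} passes to model categories. Besides Lurie's model structure and general facts on $\infty$-categories and model categories, we rely on two results, both also used in \cite{HiM}: the comparison of quasi-categories with complete Segal spaces \cite{Rezk,JT} and its dendroidal analogue \cite{CM2}. The papers \cite{HHM} and \cite{HiM} also compare tensor products, which we do not discuss.

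\section{Two models for $\infty$-operads}
\label{sec:models}

We recall what we need about the two models and then state the main results. Categories are identified with their nerves, and $\cP(\cC)$ is the $\infty$-category of presheaves of spaces on $\cC$.

\subsection{Operads and forests}
\label{sec:forests}

The category $\bF$ has the sets $\fin n=\{1,\dots,n\}$, $n\geq0$, as objects and the partial maps as arrows. A partial map is \emph{inert} if each element of its target has exactly one preimage. We write $\rho^j\colon\fin n\to\fin1$ for the inert map defined at $j$, and $\mu_k\colon\fin k\to\fin1$ for the map defined everywhere. The surjective partial maps form a subcategory $\bF_o$.

Operads are symmetric and coloured. For an operad $P$ in sets, the category $P^\otimes$ over $\bF$ has as objects the finite lists $x=(x_1,\dots,x_m)$ of colours. An arrow $x\to y$ over $f\colon\fin m\to\fin n$ is a family of operations $(x_i)_{f(i)=j}\to y_j$, one for each $j\in\fin n$.

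Trees are finite and rooted, and may have vertices without inputs, called \emph{stumps}. A \emph{forest} is a finite, possibly empty, disjoint union of trees. We identify a forest with the operad whose colours are its edges and which is freely generated by its vertices. Maps of forests are arbitrary maps of operads, and $\bOm$ is a skeleton of the category of trees. It contains the tree $\eta$ without vertices, the corolla $C_k$ with $k$ leaves, and the category $\bDe$ as the linear trees. The forest made of $k$ copies of $\eta$ is written $k\eta$.

Let $T\neq\eta$ be a tree. We write $r$ for its root edge, $v$ for its root vertex and $z=(z_1,\dots,z_k)$ for the inputs of $v$ in some order. Thus $v$ is an arrow $z\to(r)$ of $T^\otimes$ over $\mu_k$. Deleting $r$ and $v$ leaves a forest $T'$, and $T'^\otimes$ is a full subcategory of $T^\otimes$. Since $T$ is a free operad, we have:
\begin{itemize}
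\item[(T1)] The only operation of $T$ with $r$ among its inputs is the identity of $r$.
\item[(T2)] For $b\in T'^\otimes$, composition with $v$ is a bijection $\Hom(b,z)\to\Hom(b,(r))$.
\end{itemize}

\subsection{Lurie's preoperads}

Let $p\colon\cO\to\bF$ be a categorical fibration. An arrow of $\cO$ is \emph{inert} if it is $p$-coCartesian and lies over an inert map. We write $\cO_{\fin n}$ for the fibre over $\fin n$ and $\Map(x,y)_f$ for the space of arrows $x\to y$ over $f$. One calls $\cO$ an \emph{$\infty$-operad} if the following conditions hold \cite[Section 2.1.1]{HA}.
\begin{itemize}
\item[(O1)] Every inert map $f\colon p(x)\to\fin n$ lifts to an inert arrow $x\to f_!x$.
\item[(O2)] For all $x$, $y$ and $f$, the map $\Map(x,y)_f\to\prod_j\Map(x,\rho^j_!y)_{\rho^jf}$ is an equivalence.
\item[(O3)] For $n\geq0$, the functor $(\rho^j_!)_j\colon\cO_{\fin n}\to\cO_{\fin1}^n$ is an equivalence.
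\end{itemize}
The functor in (O3) is fully faithful by (O2), so only its essential surjectivity is a condition.

A \emph{preoperad} is a marked simplicial set over $\bF$ whose marked edges lie over inert maps. By \cite[Proposition 2.1.4.6]{HA}, preoperads form a simplicial model category $\POp$. The cofibrations are the monomorphisms, and the fibrant objects are the $\infty$-operads with their inert arrows marked. The tensor of $K$ with a simplicial set $M$ is $K\times M^\sharp$, where $M^\sharp$ has all edges marked. For a forest $F$, the category $F^\otimes$ is an $\infty$-operad, and its inert arrows are those all of whose operations are identities. The category $\bF_o$ is also an $\infty$-operad, and $\POp_o$ is the slice model category $\POp/\bF_o$.

For a preoperad $K$ and an $\infty$-operad $\cO$, let $\Fun^+(K,\cO)$ be the full subcategory of $\Fun_\bF(K,\cO)$ on the functors that send marked edges to inert arrows. Its maximal Kan complex is the mapping space $\Map(K,\cO)$ of $\POp$. A map of preoperads is a weak equivalence precisely if it induces an equivalence on $\Map(-,\cO)$ for each $\cO$. The $\infty$-category $\LOp$ underlying $\POp$ is thus the subcategory of $\Cat/\bF$ consisting of the $\infty$-operads and the functors preserving inert arrows.

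We regard a simplex $A\colon[n]\to\bF$ as a preoperad with only its degenerate edges marked, and write $\cO(A)=\Map(A,\cO)$ for the space of lifts of $A$. For example, $\cO(\fin1)$ is the space of colours and $\cO(\mu_k)$ is the space of $k$-ary operations.

\begin{lemma}
\label{lem:detect}
A map of $\infty$-operads is an equivalence if it induces equivalences on the spaces $\cO(\fin1)$ and $\cO(\mu_k)$, $k\geq0$.
\end{lemma}
\begin{proof}
By (O3) it induces equivalences on all the spaces $\cO(\fin n)$, so it is essentially surjective. Each $\rho^jf$ is an inert map followed by some $\mu_k$. By (O1) and (O2), the space $\Map(x,y)_f$ is therefore a product of fibres of the maps $\cO(\mu_k)\to\cO(\fin k)\times\cO(\fin1)$, compatibly with maps of $\infty$-operads. Hence the map is fully faithful.
\end{proof}

\subsection{Dendroidal sets and dendroidal spaces}

The category $\dSets$ of presheaves of sets on $\bOm$ carries the model structure of \cite{CM1}. Let $U$ be the dendroidal set with one element at each tree without stumps and no other elements. The model category $\dSets_o$ of \emph{open} dendroidal sets is $\dSets/U$.

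A forest $F$ defines a dendroidal set $\Hom(-,F)$, again denoted $F$, which is the coproduct of its trees. For $X\in\cP(\bOm)$ we put $X(F)=\Map(F,X)$; this is the product of the values of $X$ on the trees of $F$. The \emph{Segal core} $\Sc(F)\subseteq F$ is the union of the edges and corollas of $F$. The presheaf $X$ is \emph{Segal} if $X(F)\to\Map(\Sc(F),X)$ is an equivalence for all trees, and hence for all forests. For a tree $T\neq\eta$ we have $\Sc(T)=\Sc(T')\cup_{k\eta}C_k$, a pushout along monomorphisms. By induction on the number of vertices, $X$ is Segal if and only if all the maps
\begin{equation}
\label{eq:segal}
X(T)\longrightarrow X(T')\times_{X(k\eta)}X(C_k)
\end{equation}
are equivalences. A Segal presheaf is \emph{complete} if its restriction to $\bDe$ is a complete Segal space \cite{Rezk}. The complete Segal presheaves form a full subcategory $\DOp$ of $\cP(\bOm)$. Every forest lies in $\DOp$, being the nerve of an operad whose only invertible operations are identities.

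We use the following theorem of Cisinski and Moerdijk \cite[Section 6]{CM2}; see also \cite[Chapter 12]{HeM}. Let $\dSpaces$ be the category of simplicial presheaves on $\bOm$. Its Reedy model structure is simplicial, has the objectwise weak equivalences, and has the normal monomorphisms as cofibrations.

\begin{theorem}[Cisinski--Moerdijk]
\label{thm:CM}
The Reedy model structure on $\dSpaces$ has a left Bousfield localization whose fibrant objects are the Reedy fibrant complete Segal presheaves. For this localization, the inclusion $\dSets\to\dSpaces$ is a left Quillen equivalence.
\end{theorem}

The $\infty$-category underlying this localization is $\DOp$.

\subsection{Main results}
\label{sec:main}

Define $\delta\colon\LOp\to\cP(\bOm)$ by $\delta\cO(T)=\Map(T^\otimes,\cO)$. The following theorem is the form in which the comparison appears in \cite{HiM}. We prove it in Sections \ref{sec:trees} and \ref{sec:dendrification}.

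\begin{theorem}
\label{thm:infty}
The functor $\delta$ is an equivalence from $\LOp$ to $\DOp$.
\end{theorem}

For $X\in\dSpaces$, let $Q(X)$ be the geometric realization in $\POp$ of the two-sided bar construction
\begin{equation}
\label{eq:bar}
[n]\longmapsto\coprod_{T_0\to\cdots\to T_n}T_0^\otimes\times X(T_n)^\sharp ,
\end{equation}
where the coproduct is over strings of arrows in $\bOm$. If $X$ is a dendroidal set, an $n$-simplex of $Q(X)$ is a string $T_0\to\cdots\to T_n\to X$ together with an $n$-simplex of $T_0^\otimes$. In Section \ref{sec:quillen} we deduce the main theorem.

\begin{theorem}
\label{thm:main}
The functor $Q\colon\dSets\to\POp$ is a left Quillen equivalence. It restricts to a left Quillen equivalence $\dSets_o\to\POp_o$.
\end{theorem}

\section{Trees as $\infty$-operads}
\label{sec:trees}

In this section we compute the spaces $\Map(T^\otimes,\cO)$. We first prove a criterion for a functor to be a weak equivalence of preoperads. We then apply it to sums of trees, to linear trees and to the root of a tree.

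\subsection{A criterion for weak equivalences}

A \emph{decomposition} of $\fin m$ is a finite family of inert maps $\gamma_i\colon\fin m\to\fin{m_i}$ such that each element of $\fin m$ lies in the domain of exactly one $\gamma_i$. We allow $m_i=0$, and the empty family is a decomposition of $\fin0$.

\begin{lemma}
\label{lem:products}
Let $p\colon\cO\to\bF$ be an $\infty$-operad, let $(\gamma_i)$ be a decomposition of $\fin m$ and let $y_i\in\cO_{\fin{m_i}}$.
\begin{itemize}
\item[(i)] There is a cone $(y\to y_i)$ over $(\gamma_i)$ whose legs are inert. A cone over $(\gamma_i)$ is a $p$-limit if and only if its legs are inert.
\item[(ii)] Given a cone with inert legs, let $h\colon x\to y$ lie over an inert map. If all the composites $x\to y_i$ are inert, then so is $h$.
\end{itemize}
\end{lemma}
\begin{proof}
By (O3), the functor $(\gamma_{i!})_i\colon\cO_{\fin m}\to\prod_i\cO_{\fin{m_i}}$ is an equivalence, so a cone with inert legs exists. Applying (O2) to $y$ and to each $y_i$ shows that
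\[
\Map(x,y)_f\longrightarrow\prod_i\Map(x,y_i)_{\gamma_if}
\]
is an equivalence for all $x$ and $f$. This says that the cone is a $p$-limit. The converse follows from the uniqueness of $p$-limits. For (ii), factor $h$ as an inert arrow followed by an arrow $e$ of $\cO_{\fin m}$. The hypothesis implies that each $\gamma_{i!}(e)$ is an equivalence. Hence so is $e$.
\end{proof}

We recall the basic fact on relative Kan extensions. Let $\cM$ be a category over $\bF$ and $\cC$ a full subcategory. A functor $\Phi\colon\cM\to\cO$ over $\bF$ is a \emph{$p$-right Kan extension} of $\Phi|_\cC$ if it exhibits each $\Phi(x)$ as a $p$-limit of the diagram $x/\cC\to\cO$. This condition is automatic for $x\in\cC$. If the required $p$-limits exist for every functor $\cC\to\cO$ over $\bF$, then restriction is a trivial fibration from the $\infty$-category of $p$-right Kan extensions to $\Fun_\bF(\cC,\cO)$ \cite[Proposition 4.3.2.15]{HTT}. Moreover, $p$-limits can be constructed and recognized on a coinitial subcategory \cite[Propositions 4.3.1.7 and 4.3.1.8]{HTT}.

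By a \emph{marked category} we mean a preoperad whose underlying simplicial set is an ordinary category and whose marked arrows are closed under composition. Apart from the markings, condition (a) below says that $u$ has a left multi-adjoint in the sense of Diers \cite{Diers}.

\begin{lemma}
\label{lem:key}
Let $u\colon\cC\to\cE$ be a map of marked categories. Suppose that each $x\in\cE$ is equipped with a finite family of objects $c_i\in\cC$ and marked arrows $\pi_i\colon x\to u(c_i)$, lying over a decomposition, such that:
\begin{itemize}
\item[(a)] For each $c\in\cC$ and each $h\colon x\to u(c)$, there is exactly one pair $(i,\,g\colon c_i\to c)$ with $h=u(g)\pi_i$. If $h$ is marked, then so is $g$.
\item[(b)] For each $c\in\cC$, the family of $u(c)$ contains the pair $(c,\id_{u(c)})$.
\end{itemize}
Then $u$ is a weak equivalence in $\POp$.
\end{lemma}
\begin{proof}
Let $\cM$ be the mapping cylinder of $u$. It consists of disjoint copies of $\cE$ and $\cC$ as full subcategories, with $\cM(x,c)=\cE(x,u(c))$ and $\cM(c,x)=\varnothing$ for $x\in\cE$ and $c\in\cC$. Let $q\colon\cM\to\cE$ be the retraction extending $u$, through which $\cM$ lies over $\bF$. Write $\kappa_c\colon u(c)\to c$ and $\tilde\pi_i\colon x\to c_i$ for the arrows of $\cM$ given by $\id_{u(c)}$ and by $\pi_i$.

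Fix an $\infty$-operad $p\colon\cO\to\bF$. Let $\cK\subseteq\Fun_\bF(\cM,\cO)$ be the full subcategory on the functors $\Phi$ satisfying
\begin{itemize}
\item[(1)] $\Phi|_\cE$ lies in $\Fun^+(\cE,\cO)$, and each $\Phi(\kappa_c)$ is an equivalence.
\end{itemize}
The arrows $\kappa_c$ and the identities of $\cE$ form a natural transformation $q\to\id_\cM$ over $\bF$. Hence $q^*\colon\Fun^+(\cE,\cO)\to\cK$ is an equivalence, inverse to restriction. We claim that (1) is equivalent to
\begin{itemize}
\item[(2)] $\Phi|_\cC$ lies in $\Fun^+(\cC,\cO)$, and each $\Phi(\tilde\pi_i)$ is inert.
\end{itemize}
If (1) holds, then $\Phi|_\cC\simeq\Phi|_\cE\circ u$, and (2) follows since $\tilde\pi_i=\kappa_{c_i}\pi_i$. Suppose (2) holds. By (b), $\Phi(\kappa_c)$ is an inert arrow over an identity, hence an equivalence. Let $h\colon x\to y$ be marked in $\cE$, and let $\pi^y_j$ be a member of the family of $y$. By (a) we have $\tilde\pi^y_jh=g\tilde\pi^x_i$ for some $i$ and some marked $g$. So $\Phi(\tilde\pi^y_j)\Phi(h)$ is inert for every $j$, and $\Phi(h)$ is inert by Lemma \ref{lem:products}(ii). This proves the claim.

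By (a), for $x\in\cE$ the category $x/\cC$ is the disjoint union of the categories $c_i/\cC$. The arrows $\tilde\pi_i$ therefore form a discrete coinitial subcategory of it. By Lemma \ref{lem:products}(i), every functor $\cC\to\cO$ over $\bF$ has a $p$-right Kan extension to $\cM$, and $\Phi$ is such an extension precisely if all the $\Phi(\tilde\pi_i)$ are inert. By (2), then, $\cK$ consists of the $p$-right Kan extensions of the objects of $\Fun^+(\cC,\cO)$, and restriction $\cK\to\Fun^+(\cC,\cO)$ is a trivial fibration. Its composite with $q^*$ is $u^*$, which is thus an equivalence.
\end{proof}

\subsection{Adding a root}

The first two parts of the next proposition are instances of known facts about coproducts of $\infty$-operads and about $\infty$-categories viewed as $\infty$-operads \cite[Sections 2.2.3 and 2.1.4]{HA}. The third is the main step of the paper.

\begin{proposition}
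\label{prop:root}
The following maps are weak equivalences in $\POp$.
\begin{itemize}
\item[(i)] The map $T_1^\otimes\amalg\dots\amalg T_l^\otimes\to F^\otimes$, for a forest $F$ with trees $T_1,\dots,T_l$, $l\geq0$.
\item[(ii)] The inclusion $[n]\to[n]^\otimes$ of the fibre over $\fin1$.
\item[(iii)] The inclusion $T'^\otimes\cup_z\Delta^1\to T^\otimes$, for a tree $T\neq\eta$, where $\Delta^1$ is the unmarked edge $v\colon z\to(r)$.
\end{itemize}
\end{proposition}
\begin{proof}
We apply Lemma \ref{lem:key} three times. Each time we divide a list $x$ into sublists, and the $\pi_i$ are the inert projections onto them. Condition (b) will be evident.

(i) Let $c_i$ be the sublist of the entries of $x$ that lie in $T_i$. An operation with output in $T_i$ has all its inputs in $T_i$, which gives (a).

(ii) Divide $x$ into its single entries. All operations of $[n]$ are unary, which gives (a).

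(iii) Let $\cC\subseteq T^\otimes$ be the following subcategory. Its objects are $(r)$ and those of $T'^\otimes$. Its arrows are the identity of $(r)$ and all arrows between these objects whose source is in $T'^\otimes$. Mark the identities and the inert arrows of $T'^\otimes$. We show that both inclusions
\[
T'^\otimes\cup_z\Delta^1\longrightarrow\cC\longrightarrow T^\otimes
\]
are weak equivalences.

For the second, let $x\in T^\otimes$ and let $x'$ be the sublist of entries different from $r$. The family of $x$ consists of $\pi'\colon x\to x'$ and of one projection $\pi_i\colon x\to(r)$ for each $i$ with $x_i=r$. Let $h\colon x\to c$ be an arrow with $c\in\cC$. Suppose the partial map underlying $h$ is defined at some $i$ with $x_i=r$. Then (T1) forces $c=(r)$ and $h=\pi_i$, and $h$ does not factor through $\pi'$. Otherwise $h=g\pi'$ for a unique arrow $g$, which lies in $\cC$. In that case $h$ is not the composite of any $\pi_i$ with an arrow of $\cC$, because the only arrow of $\cC$ out of $(r)$ is the identity. If $h=g\pi'$ is inert, then $g$ is inert, so its target does not contain $r$ and $g$ is marked in $\cC$. This proves (a).

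For the first inclusion, let $S$ be the slice category $T'^\otimes/z$. By (T2), the nerve of $\cC$ is the pushout $T'^\otimes\cup_S(S\star\Delta^0)$ of simplicial sets. Our inclusion is therefore a pushout of
\[
S\cup(\{\id_z\}\star\Delta^0)\longrightarrow S\star\Delta^0 .
\]
Since $\id_z$ is terminal, $\{\id_z\}\to S$ is right anodyne. The displayed map is then inner anodyne, by Joyal's lemma on joins \cite[Lemma 2.1.2.3]{HTT}. So the first inclusion is inner anodyne and adds no marked edges. It therefore induces a trivial fibration on $\Fun^+(-,\cO)$ for every $\infty$-operad $\cO$.
\end{proof}

\begin{remark}
It matters that $\cC$ is not full. If it contained the arrow from $(r)$ to the empty list, the arrow from $x$ to the empty list would factor through every member of the family, and (a) would fail.
\end{remark}

\begin{corollary}
\label{cor:delta}
Let $\cO$ be an $\infty$-operad.
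\begin{itemize}
\item[(i)] For every forest $F$, the natural map $\Map(F^\otimes,\cO)\to\delta\cO(F)$ is an equivalence.
\item[(ii)] Evaluation at the edge of $\eta$ and at the vertex of $C_k$ gives equivalences $\delta\cO(\eta)\to\cO(\fin1)$ and $\delta\cO(C_k)\to\cO(\mu_k)$.
\item[(iii)] The presheaf $\delta\cO$ lies in $\DOp$.
\end{itemize}
\end{corollary}
\begin{proof}
Part (i) is Proposition \ref{prop:root}(i). By Proposition \ref{prop:root}(ii), the restriction of $\delta\cO$ to $\bDe$ is the complete Segal space of the $\infty$-category $\cO_{\fin1}$. In particular $\delta\cO(\eta)\simeq\cO(\fin1)$. For a tree $T$ with root corolla $C_k$, consider the diagram of restriction maps
\[
\xymatrix{
\Map(T^\otimes,\cO)\ar[r]\ar[d] & \Map(C_k^\otimes,\cO)\ar[r]^-{\mathrm{ev}_v}\ar[d] & \cO(\mu_k)\ar[d]\\
\Map(T'^\otimes,\cO)\ar[r] & \Map((k\eta)^\otimes,\cO)\ar[r]^-{\mathrm{ev}_z} & \cO(\fin k).
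}
\]
The outer rectangle is a homotopy pullback by Proposition \ref{prop:root}(iii). Maps of $\infty$-operads preserve the inert arrows $z\to(z_j)$. So the composite of $\mathrm{ev}_z$ with the equivalence $\cO(\fin k)\to\cO(\fin1)^k$ is evaluation at the $k$ edges, which we have just seen to be an equivalence. Thus $\mathrm{ev}_z$ is an equivalence. Taking $T=C_k$ shows that $\mathrm{ev}_v$ is one too, which proves (ii). For general $T$ it follows that the left square is a homotopy pullback. By (i), this is the Segal condition \eqref{eq:segal}.
\end{proof}

\section{Dendrification}
\label{sec:dendrification}

We now construct an inverse $\lambda$ of $\delta$ by assigning a forest to each simplex of $\bF$. Once we know that $\lambda$ takes values in $\infty$-operads, it suffices to compare both composites with the identity on colours and operations.

\subsection{The functors $\omega$ and $\lambda$}

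Let $\DF$ be the full subcategory of $\Cat/\bF$ on the simplices $A\colon[n]\to\bF$. It is an ordinary category. An arrow from $A$ to $B\colon[m]\to\bF$ is a map $\phi\colon[n]\to[m]$ together with an isomorphism $\theta\colon A\cong B\phi$. We write $A_i$ for the vertices of $A$ and $A_{i-1,i}$ for its consecutive edges.

\begin{lemma}
\label{lem:rezk}
Sending an $\infty$-category $Y$ over $\bF$ to its spaces of lifts $Y(A)$ defines a fully faithful functor $\Cat/\bF\to\cP(\DF)$. A presheaf $Y$ is in its essential image if and only if
\begin{itemize}
\item[(i)] each map $Y(A)\to Y(A_{0,1})\times_{Y(A_1)}\cdots\times_{Y(A_{n-1})}Y(A_{n-1,n})$ is an equivalence, and
\item[(ii)] for each $m$, the values of $Y$ on the constant simplices at $\fin m$ form a complete Segal space.
\end{itemize}
\end{lemma}
\begin{proof}
By \cite{Rezk,JT}, $\Cat$ is the full subcategory of $\cP(\bDe)$ on the complete Segal spaces. There is an equivalence $\cP(\bDe)/\bF\simeq\cP(\DF)$, which sends a simplicial space over $\bF$ to its fibres over the simplices $A$ \cite[Section 5.1.6]{HTT}. Since $\bF$ itself satisfies the Segal and completeness conditions, these conditions can be tested on fibres. There they become (i) and (ii).
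\end{proof}

For a simplex $A$, the forest $\omega(A)$ has an edge $(i,a)$ \emph{of level $i$} for each $a\in A_i$. Each edge $(i,a)$ with $i>0$ is the output of one vertex, whose inputs are the edges $(i-1,b)$ with $b$ mapping to $a$. An arrow $(\phi,\theta)$ acts by $(i,a)\mapsto(\phi(i),\theta_i(a))$. It sends a vertex to the composite of the vertices between the corresponding levels, or to an identity if these levels coincide. This makes $\omega$ a functor from $\DF$ to forests, with $\omega(\fin m)=m\eta$ and $\omega(\mu_k)=C_k$. Define
\[
\lambda\colon\cP(\bOm)\longrightarrow\cP(\DF),\qquad\lambda X(A)=X(\omega(A)).
\]

Let $F$ be a forest. A map $\omega(A)\to F$ is the same thing as a lift of $A$ to $F^\otimes$. The space of such lifts is discrete, because the fibres of $F^\otimes\to\bF$ have no isomorphisms other than identities. Hence
\begin{equation}
\label{eq:lambdaF}
\lambda F\simeq F^\otimes,
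\end{equation}
naturally in $F$. In particular, the identity of $\omega(A)$ gives a natural map $s_A\colon A\to\omega(A)^\otimes$. Its $i$th vertex is the list of edges of level $i$. For $A=\fin1$ and $A=\mu_k$, restriction along $s_A$ is the evaluation map of Corollary \ref{cor:delta}(ii).

If $f\colon\fin m\to\fin n$ is inert, all vertices of $\omega(f)$ are unary. Sending them to identities defines a retraction $\sigma_f\colon\omega(f)\to\omega(\fin m)$. For $x\in\lambda X(\fin m)$ we put $\bar f_x=\sigma_f^*(x)\in\lambda X(f)$.

\begin{proposition}
\label{prop:lambda}
If $X\in\DOp$, then $\lambda X$ is an $\infty$-operad and the arrows $\bar f_x$ are inert. Consequently $\lambda$ restricts to a functor $\DOp\to\LOp$.
\end{proposition}
\begin{proof}
The Segal core of $\omega(A)$ is obtained by gluing the forests $\omega(A_{i-1,i})$ along the forests $\omega(A_i)$. So $\lambda X$ satisfies condition (i) of Lemma \ref{lem:rezk}. The simplicial space in condition (ii) is the $m$th power of $X|_\bDe$, which is complete. Thus $\lambda X$ is an $\infty$-category over $\bF$.

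An object over $\fin m$ is a list $x=(x_1,\dots,x_m)$ of points of $X(\eta)$. For $f\colon\fin m\to\fin n$, the forest $\omega(f)$ has a corolla with leaves $f^{-1}(j)$ for each $j$, and a copy of $\eta$ for each element at which $f$ is undefined. Therefore
\begin{equation}
\label{eq:maps}
\Map(x,y)_f\simeq\prod_{j=1}^nX\bigl((x_i)_{f(i)=j};\,y_j\bigr),
\end{equation}
where the factors are fibres of the maps $X(C_k)\to X(\eta)^{k+1}$. We call the coordinates of an arrow under \eqref{eq:maps} its components. For inert $f$, the arrow $\bar f_x$ goes from $x$ to the list $f_!x=(x_{f^{-1}(j)})_j$.

To compute composites with these arrows, let $A$ be a $2$-simplex with consecutive edges $f$ and $g$.

Suppose $f$ is inert. Collapsing the unary vertices between levels $0$ and $1$ gives a map $\omega(A)\to\omega(gf)$, and so a map of spaces $\lambda X(gf)\to\lambda X(A)$. It sends an arrow $a\colon x\to w$ to a $2$-simplex exhibiting $a$ as the composite of $\bar f_x$ and the arrow $f_!x\to w$ with the same components as $a$. Under \eqref{eq:maps}, the map
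\[
-\circ\bar f_x\colon\Map(f_!x,w)_g\longrightarrow\Map(x,w)_{gf}
\]
is therefore homotopic to the identity. So $\bar f_x$ is coCartesian, which proves (O1).

Suppose instead that $g$ is inert. Collapsing the unary vertices between levels $1$ and $2$ gives a map $\omega(A)\to\omega(f)$. Restriction along it sends an arrow $a\colon x\to y$ over $f$ to a $2$-simplex with consecutive edges $a$ and $\bar g_y$. The components of its long edge are those components of $a$ at which $g$ is defined. Taking $g=\rho^j$, we see that composition with the inert arrow $y\to(y_j)$ is the $j$th projection in \eqref{eq:maps}. This proves (O2).

Condition (O3) holds because any objects $y_1,\dots,y_n$ over $\fin1$ are the entries of a list. Finally, a map $X\to X'$ preserves the arrows $\bar f_x$, and every inert arrow is equivalent to one of these.
\end{proof}

\subsection{The equivalence of $\infty$-categories}

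\begin{proof}[Proof of Theorem \ref{thm:infty}]
Corollary \ref{cor:delta} and Proposition \ref{prop:lambda} give functors $\delta\colon\LOp\to\DOp$ and $\lambda\colon\DOp\to\LOp$. We show that they are mutually inverse.

\emph{The composite $\delta\lambda$.} By \eqref{eq:lambdaF}, the effect of $\lambda$ on mapping spaces is a map
\[
\alpha\colon X(T)=\Map(T,X)\longrightarrow\Map(T^\otimes,\lambda X)=\delta\lambda X(T),
\]
natural in $T\in\bOm$ and $X\in\DOp$. Let $A$ be $\fin1$ or $\mu_k$, and let $T=\omega(A)$. By the definition of $s_A$, the composite
\[
X(\omega(A))\xrightarrow{\ \alpha\ }\Map(\omega(A)^\otimes,\lambda X)\xrightarrow{\ s_A^*\ }\lambda X(A)=X(\omega(A))
\]
is the identity. The second map is an equivalence by Corollary \ref{cor:delta}(ii). So $\alpha$ is an equivalence at $\eta$ and at all corollas. Since $X$ and $\delta\lambda X$ are both Segal, $\alpha$ is an equivalence.

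\emph{The composite $\lambda\delta$.} Corollary \ref{cor:delta}(i) gives a map
\[
\beta\colon\lambda\delta\cO(A)=\delta\cO(\omega(A))\simeq\Map(\omega(A)^\otimes,\cO)\xrightarrow{\ s_A^*\ }\cO(A),
\]
natural in $A\in\DF$ and $\cO\in\LOp$. By Lemma \ref{lem:rezk} it is a functor $\lambda\delta\cO\to\cO$ over $\bF$. We check that it preserves inert arrows. An object $x$ over $\fin m$ is a map of $\infty$-operads $x\colon\omega(\fin m)^\otimes\to\cO$. For inert $f$, the arrow $\beta(\bar f_x)$ is the image under $x$ of the arrow $\sigma_f^\otimes(s_f)$. All operations in this arrow are identities, so it is inert, and so is its image. Thus $\beta$ is a map of $\infty$-operads. It is an equivalence at $\fin1$ and at each $\mu_k$ by Corollary \ref{cor:delta}(ii), and hence an equivalence by Lemma \ref{lem:detect}.
\end{proof}

\section{The Quillen equivalences}
\label{sec:quillen}

We first deduce Theorem \ref{thm:main}, which completes the comparison. We then explain why the particular adjunction used in \cite{HHM} is a Quillen equivalence as well.

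\subsection{The functor $Q$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use standard properties of the bar construction \cite[Chapters 4 and 5]{Riehl}. The functor $Q\colon\dSpaces\to\POp$ preserves colimits and tensors with simplicial sets. So it has a simplicial right adjoint $R$, given by $RK(T)=\Map(Q(T),K)$. The simplicial set underlying $Q(X)$ is the diagonal of \eqref{eq:bar}, so $Q$ preserves monomorphisms. Each term of \eqref{eq:bar} sends objectwise weak equivalences in $X$ to weak equivalences. The simplicial object \eqref{eq:bar} is Reedy cofibrant, since its latching maps are inclusions of summands. Hence $Q$ sends objectwise weak equivalences to weak equivalences, and it is left Quillen for the Reedy model structure.

For a tree $T$, the bar construction has an extra degeneracy, so the augmentation $Q(T)\to T^\otimes$ is a natural weak equivalence. For an $\infty$-operad $\cO$ we obtain a natural objectwise weak equivalence $\delta\cO\to R\cO$. By Corollary \ref{cor:delta}(iii), $R\cO$ is then fibrant in the localized model structure of Theorem \ref{thm:CM}. It follows that $\Map(Q(-),\cO)=\Map(-,R\cO)$ sends the trivial cofibrations of that structure to trivial fibrations. So $Q$ is left Quillen for the localization too. Its derived right adjoint is $\delta$, which is an equivalence by Theorem \ref{thm:infty}. Composing with the Quillen equivalence of Theorem \ref{thm:CM} proves the first statement.

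Now write $R$ for the right adjoint of $Q\colon\dSets\to\POp$. Since $\bF_o$ is fibrant, the induced adjunction between $\dSets/R(\bF_o)$ and $\POp/\bF_o$ is a Quillen equivalence. The set $R(\bF_o)(T)$ has one element if $Q(T)\to\bF$ lands in $\bF_o$, and is empty otherwise. The map $Q(T)\to T^\otimes$ is surjective, and $T^\otimes\to\bF$ lands in $\bF_o$ exactly when $T$ has no stumps. So $R(\bF_o)=U$, and the two slices are $\dSets_o$ and $\POp_o$.
\end{proof}

\subsection{The functor $\omega_!$}

Nothing above depends on this subsection. Let $\DOp_o\subseteq\DOp$ consist of the $X$ with $X(C_0)=\varnothing$, and let $\LOp_o\subseteq\LOp$ consist of the $\cO$ with $\cO(\mu_0)=\varnothing$. These full subcategories underlie $\dSets_o$ and $\POp_o$. Since $\lambda X(\mu_0)=X(C_0)$, the functor $\lambda$ restricts to an equivalence between them. We write $K^\flat$ for a preoperad $K$ with its non-degenerate markings removed, and $f^\sharp$ for the marked edge over an inert map $f$.

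\begin{proposition}
\label{prop:recognition}
Let $\mathbf{M}$ be a model category with underlying $\infty$-category $\DOp_o$, and let $G\colon\POp_o\to\mathbf{M}$ be a left adjoint that preserves cofibrations. Suppose there are equivalences $G(A)\simeq\omega(A)$, natural in the simplices $A$ of the simplicial set $\bF_o$. Suppose also that they identify $G(f^\flat)\to G(f^\sharp)$ with $\sigma_f$ for every inert $f$. Then $G$ is a left Quillen equivalence.
\end{proposition}
\begin{proof}
For $X\in\DOp_o$, consider the functors $K\mapsto\Map(G(K),X)$ and $K\mapsto\Map(K,\lambda X)$. Both turn coproducts, pushouts along cofibrations and sequential unions into homotopy limits. By skeletal induction, the value of either on $K^\flat$ is the homotopy limit of its values on the simplices of $K$. On a simplex $A$ both have the value $X(\omega(A))$. So they agree on $K^\flat$, naturally in $K$ and $X$.

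Let $f\colon\fin m\to\fin n$ be inert. Evaluation at the source is an equivalence from the space of inert arrows over $f$ to $\lambda X(\fin m)$, and $\sigma_f^*$ is a section of it by Proposition \ref{prop:lambda}. Hence both functors send $f^\flat\to f^\sharp$ to the inclusion of the inert arrows into $\lambda X(f)$. The map $K^\flat\to K$ is a pushout of a coproduct of such maps. So the two values on $K$ are the same union of components of the common value on $K^\flat$.

We conclude that $\Map(G(K),X)\simeq\Map(K,\lambda X)$ naturally. Thus $G$ preserves weak equivalences, and its derived functor is left adjoint to the equivalence $\lambda$.
\end{proof}

\begin{remark}
In \cite[Theorem 2.5.3]{HHM} the comparison is stated for a functor $\omega_!\colon\POp_o\to\mathbf{fSets}_o^+$ into an auxiliary model category of marked forest sets. To recover that formulation, we take from \cite{HHM} the construction of this model category, its identification with $\dSets_o$ (Theorems 2.5.1 and 2.5.2) and the fact that $\omega_!$ preserves cofibrations (Lemma 5.2.2). Under the identification, a forest corresponds to the coproduct of its trees, and collapsing a marked unary corolla is a weak equivalence. By definition $\omega_!(A)=\omega(A)$, and $\omega_!(f^\sharp)$ is $\omega(f)$ with its unary corollas marked. So Proposition \ref{prop:recognition} shows that $\omega_!$ is a left Quillen equivalence, without the arguments of \cite[Sections 5.3--5.5]{HHM}.
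\end{remark}

\begin{thebibliography}{99}

\bibitem{Bar} C.~Barwick, \emph{From operator categories to higher operads}, Geom. Topol. 22 (2018), 1893--1959.

\bibitem{BLR} T.~Blom, F.~Loubaton and J.~Ruit, \emph{Day convolution for algebraic patterns}, arXiv:2603.29815.

\bibitem{CHH} H.~Chu, R.~Haugseng and G.~Heuts, \emph{Two models for the homotopy theory of $\infty$-operads}, J. Topol. 11 (2018), 857--873.

\bibitem{CM1} D.-C.~Cisinski and I.~Moerdijk, \emph{Dendroidal sets as models for homotopy operads}, J. Topol. 4 (2011), 257--299.

\bibitem{CM2} D.-C.~Cisinski and I.~Moerdijk, \emph{Dendroidal Segal spaces and $\infty$-operads}, J. Topol. 6 (2013), 675--704.

\bibitem{Diers} Y.~Diers, \emph{Familles universelles de morphismes}, Ann. Soc. Sci. Bruxelles 93 (1979), 175--195.

\bibitem{HHM} G.~Heuts, V.~Hinich and I.~Moerdijk, \emph{On the equivalence between Lurie's model and the dendroidal model for infinity-operads}, Adv. Math. 302 (2016), 869--1043. Numbering as in arXiv:1305.3658.

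\bibitem{HeM} G.~Heuts and I.~Moerdijk, \emph{Simplicial and Dendroidal Homotopy Theory}, Springer, 2022.

\bibitem{HiM} V.~Hinich and I.~Moerdijk, \emph{On the equivalence of Lurie's $\infty$-operads and dendroidal $\infty$-operads}, J. Topol. 17 (2024); arXiv:2206.14033.

\bibitem{JT} A.~Joyal and M.~Tierney, \emph{Quasi-categories vs Segal spaces}, Contemp. Math. 431 (2007), 277--326.

\bibitem{HTT} J.~Lurie, \emph{Higher Topos Theory}, Princeton University Press, 2009.

\bibitem{HA} J.~Lurie, \emph{Higher Algebra}, version of September 2017.

\bibitem{MW} I.~Moerdijk and I.~Weiss, \emph{Dendroidal sets}, Algebr. Geom. Topol. 7 (2007), 1441--1470.

\bibitem{PS} D.~Pavlov and J.~Scholbach, \emph{Admissibility and rectification of colored symmetric operads}, J. Topol. 11 (2018), 559--601.

\bibitem{Rezk} C.~Rezk, \emph{A model for the homotopy theory of homotopy theory}, Trans. Amer. Math. Soc. 353 (2001), 973--1007.

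\bibitem{Riehl} E.~Riehl, \emph{Categorical Homotopy Theory}, Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
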